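# The exact law of the entanglement entropy of random states, and the Gaussian limit for the Bures–Hall ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law of the von Neumann entropy in the Bures–Hall and Hilbert–Schmidt ensembles in every dimension. Its Laplace transform is an explicit convergent series, which gives a closed formula for every moment. The source is an exact exponential identity, obtained from first passage times of the gamma process. We use this identity to prove Wei's conjecture that the Bures–Hall entropy is asymptotically Gaussian, with the optimal rate of convergence. The method also gives all cumulants for random fermionic Gaussian states.

## 1. Introduction and results

Fix integers $1\le m\le n$. The Bures–Hall (BH) and Hilbert–Schmidt (HS) ensembles are the laws on $\{\lambda\in(0,1]^m:\sum\lambda_i=1\}$ with densities proportional to

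$$\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}\prod_i\lambda_i^{n-m-1/2}\quad\text{(BH)},\qquad \prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{n-m}\quad\text{(HS)}.$$

The entanglement entropy is $S=-\sum\lambda_i\ln\lambda_i$. We write $\psi_j=(\ln\Gamma)^{(j+1)}$.

### Previous results

For BH, three cumulants of $S$ were known: the mean [2], the variance [1] and the third cumulant [3]. Recent work rederives the mean from spectral moments [4] and from Toda equations [5], the latter proposed as a route to higher cumulants.

Wei [1] conjectured that the standardized entropy is asymptotically Gaussian when $m,n\to\infty$ with $m/n=c\in(0,1]$. To my knowledge, the only progress on this was the vanishing of the skewness [3]. Wei also asked why the BH formulas are simpler than the HS ones.

For HS, the first four cumulants were found one at a time [6, 7]. Huang and Wei [8] gave a recursive algorithm that produces any given cumulant. Von Gersdorff [9] gave formulas for power moments, from which entropy moments are obtained by differentiation. For fermionic Gaussian states, the mean [10] and the variance [11] were known.

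### New results

Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. We treat the two ensembles together, with these parameters:

| | $N$ | $d$ | $L$ | $\Pi(x)$ |
|---|---|---|---|---|
| BH | $n+\frac12$ | $mn-\frac{m^2}{2}$ | $0$ | $\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$ |
| HS | $n+1$ | $mn$ | $\binom m2$ | $\Delta(x)$ |

Let $\theta\sim\mathrm{Gamma}(d)$ be independent of $\lambda$. By homogeneity, $x=\theta\lambda$ has density on $(0,\infty)^m$ proportional to

$$\Pi(x)\det\big[x_l^{N-i-1}e^{-x_l}\big]_{i,l=1}^m.\tag{1}$$

Put $T=\sum x_i\ln x_i=\theta\ln\theta-\theta S$.

**Theorem 1 (exponential identities).** *In both ensembles, for $0\le t<1$,*

$$\mathbb E\Big[e^{tT}\prod_{j=1}^m\frac{\Gamma(N)}{\Gamma(N+tx_j)}\Big]=(1-t)^{-L}.\tag{2}$$

*In the BH ensemble, for every $u\in\mathbb C$,*

$$\mathbb E\Big[e^{-uS}\prod_{j=1}^m\frac{\Gamma(N)}{\Gamma(N+u\lambda_j)}\Big]=\frac{\Gamma(d+1)}{\Gamma(d+1+u)}.\tag{3}$$

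The first-order terms give Page's formula and the BH mean. The extra factor in the HS case is $(1-t)^{-L}$, where $L$ is the degree of $\Pi$. It is absent for BH because there $\Pi$ is scale invariant. This explains the simplicity that Wei observed.

For a partition $\mu$ with $\ell\le m$ parts, let $H_\mu$ be the product of its hook lengths. Let $(z)_k$ be the rising factorial and $(z)_\mu=\prod_i(z+1-i)_{\mu_i}$. Define

$$D_\mu=\det\left[\frac{\Gamma^{(\mu_i-i+j)}(N+\mu_i-i)}{(\mu_i-i+j)!\;\Gamma(N+\mu_i-i)}\right]_{i,j=1}^{\ell},$$

where entries with $\mu_i-i+j<0$ are zero. Define $W_\mu=(m)_\mu(n)_\mu/H_\mu$ for HS, and for BH

$$W_\mu=\frac{(m)_\mu\,(2n-m)_\mu\,(n-\frac12)_\mu}{H_\mu\prod_{i\le\ell}(2n+1-i-\ell)_{\mu_i}}\prod_{i<j\le\ell}\frac{2n+1-i-j}{2n+1-i-j+\mu_i+\mu_j}.$$

**Theorem 2 (the exact law).** *Define $b_k$ by the formal power series*

$$\sum_{k\ge0}b_kt^k=(1-t)^{-L}\sum_{\mu}W_\mu D_\mu\,t^{|\mu|}.\tag{4}$$

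*In both ensembles $\mathbb E\,T^k=k!\,b_k$, and for every $u\in\mathbb C$,*

$$\mathbb E\,e^{-uS}=\Gamma(d)\sum_{k\ge0}\frac{(d+k)\,b_k\,u^k}{\Gamma(d+k+1+u)}.\tag{5}$$

*The series converges locally uniformly.*

Only partitions with $|\mu|\le r$ contribute to $\mathbb E S^r$. Thus the $r$-th moment is an explicit polynomial in $\psi_j(N)$ and $\psi_j(d+1)$, $j<r$, and its number of terms is bounded independently of $m$ and $n$.

**Theorem 3 (Wei's conjecture, with the optimal rate).** *There are absolute constants $c,C,m_0>0$ such that, in the BH ensemble, for all $n\ge m\ge m_0$,*

$$\frac cm\le\sup_{z\in\mathbb R}\left|\,\mathbb P\Big(\frac{S-\mathbb ES}{\sqrt{\operatorname{Var}S}}\le z\Big)-\int_{-\infty}^z\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds\right|\le\frac Cm.$$

No assumption on $m/n$ is needed. In particular the theorem covers $n=m$, where the spectrum reaches the singularity of $x\ln x$.

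The results for fermionic Gaussian states are Theorem 4 in Section 5.

## 2. Proof of Theorem 1

For $a>0$ and $0\le t<1$ set

$$k_a(x)=\frac{a\,x^{a-1+tx}e^{-x}}{\Gamma(a+1+tx)},\qquad x>0.$$

These are the Kendall–Ressel densities. The following fact is classical [12, 13], and we recall its derivation.

**Lemma 1.** *Each $k_a$ is a probability density with mean $a/(1-t)$ and all moments finite. Moreover $k_a*k_b=k_{a+b}$.*

*Proof.* The case $t=0$ is the gamma semigroup, so let $t>0$. Let $\gamma_s$ be the standard gamma process. The process $s-t\gamma_s$ has no positive jumps and has mean $(1-t)s$. Its first passage times $\tau_a$ therefore form a subordinator, with $\mathbb E\tau_a=a/(1-t)$.

Kendall's identity [12] says that $\tau_a$ has density $s\mapsto(a/s)p_s(a)$, where $p_s$ is the density of $s-t\gamma_s$. Hence $(\tau_a-a)/t$ has density $k_a$. Finally, $\Gamma(a+1+z)\ge\Gamma(a+1)\Gamma(1+z)\ge\Gamma(a+1)(z/e)^z$ for $z\ge 0$ gives

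$$k_a(x)\le x^{a-1}e^{-(1-t+t\ln t)x}/\Gamma(a),\tag{6}$$

and $1-t+t\ln t>0$. ∎

**Lemma 2.** *For $a_1,\dots,a_m>0$,*

$$\int_{(0,\infty)^m}\Pi(x)\det[k_{a_i}(x_l)]\,dx=m!\,(1-t)^{-L}\,\Pi(a).$$

*Proof.* Since $\Pi$ is antisymmetric, the integral equals $m!\,\mathbb E\,\Pi(X_1,\dots,X_m)$, where the $X_i$ are independent with densities $k_{a_i}$.

For HS, $\Pi(X)=\det[X_i^{m-j}]$. The cumulants of $k_a$ are linear in $a$. So $\mathbb EX_i^j$ is a polynomial in $a_i$ of degree $j$ with leading coefficient $(1-t)^{-j}$. Column operations give the claim.

For BH, write $\mathbb Ee^{-sX_i}=e^{-a_i\Psi(s)}$, where $\Psi(0)=0$ and $\Psi(\infty)=\infty$. For $i\ne j$,

$$\mathbb E\,\frac{X_i-X_j}{X_i+X_j}=\int_0^\infty(a_i-a_j)\Psi'(s)e^{-(a_i+a_j)\Psi(s)}ds=\frac{a_i-a_j}{a_i+a_j}.$$

For even $m$, Schur's identity (used for this ensemble in [14]) states that $\Pi(X)=\operatorname{Pf}\big[\frac{X_i-X_j}{X_i+X_j}\big]$. For odd $m$, first adjoin $X_{m+1}=a_{m+1}=0$, which leaves $\Pi$ unchanged. Each term of the Pfaffian is a product over disjoint pairs. By independence, $\mathbb E\,\Pi(X)=\Pi(a)$. ∎

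From now on $a_i=N-i$. Taking $t=0$ shows that (1) has total mass $m!\,Z(a)$, where $Z(a)=\Pi(a)\prod_i\Gamma(a_i)$.

*Proof of (2).* The functional equation of $\Gamma$ gives

$$k_{N-i}(x)=\frac{\Gamma(N)\,x^{tx}e^{-x}}{\Gamma(N+tx)}\cdot\frac{x^{N-i-1}}{\Gamma(N-i)}\prod_{r=1}^{i-1}\Big(1+\frac{tx}{N-r}\Big).$$

The last product has degree at most $i-1$ and constant term $1$. Row operations remove it from the determinant:

$$\det[k_{N-i}(x_l)]=\frac{\det[x_l^{N-i-1}e^{-x_l}]}{\prod_i\Gamma(N-i)}\;\prod_l\frac{\Gamma(N)\,x_l^{tx_l}}{\Gamma(N+tx_l)}.\tag{7}$$

Insert this in Lemma 2 to obtain (2).

*Proof of (3).* Let $\Phi(u)$ be the left side of (3), an entire function. Since $x=\theta\lambda$ and $L=0$, identity (2) reads

$$\int_0^\infty\Phi(t\theta)\,\theta^{d-1+t\theta}e^{-\theta}\,d\theta=\Gamma(d).$$

Substituting $u=t\theta$ gives

$$\int_0^\infty u^{d-1+u}\,\Phi(u)\,e^{-u(1/t+\ln t)}\,du=\Gamma(d)\,t^d,\qquad 0<t<1.$$

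Because $\int k_d=1$, the same equation holds with $\Gamma(d+1)/\Gamma(d+1+u)$ in place of $\Phi(u)$. The quantity $1/t+\ln t$ ranges over $(1,\infty)$. Uniqueness of Laplace transforms gives (3) for $u>0$, and analyticity gives it for all $u$. ∎

## 3. Proof of Theorem 2

In this section we expand in powers of $t$ and integrate coefficient by coefficient. The identity $\int k_a=1$ and Lemma 2 remain valid in this sense. Indeed $|\partial_t^jk_a(x)|\le C_j(1+x)^{2j}k_a(x)$, so (6) justifies differentiation under the integral for $0\le t\le\frac12$.

**Lemma 3.** *For $a>0$, every formal power series $\Phi$ has the expansion*

$$\Phi(z)=\sum_{r\ge0}c_r\frac{(a+r)z^r}{\Gamma(a+r+1+z)},$$

*where*

$$c_r=[t^r]\int_0^\infty\Phi(tx)\,x^{a-1+tx}e^{-x}dx=[z^r]\,\Phi(z)\Gamma(a+r+z).$$

*Proof.* The series multiplying $c_r$ has order exactly $r$, so a unique expansion exists. Setting $z=tx$ gives

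$$\Phi(tx)\,x^{a-1+tx}e^{-x}=\sum_rc_rt^rk_{a+r}(x).\tag{8}$$

Integration yields the first formula for $c_r$. The second follows from $\int x^{a+r-1}(\ln x)^je^{-x}dx=\Gamma^{(j)}(a+r)$. ∎

Apply (8) with $\Phi=1$ and $a=N-j$, for $j=1,\dots,m$. Put $a_i^\mu=N+\mu_i-i$. The Cauchy–Binet formula gives

$$e^{tT}\det[x_l^{N-j-1}e^{-x_l}]=\sum_\mu t^{|\mu|}D_\mu\prod_{i=1}^m\Gamma(a_i^\mu)\;\det[k_{a_i^\mu}(x_l)].$$

Here the $m\times m$ determinant of coefficients reduces to size $\ell$: after division by $\Gamma(a_i^\mu)$, each row $i>\ell$ has a $1$ on the diagonal and zeros to its left.

Multiply by $\Pi(x)$, integrate using Lemma 2, and divide by $m!\,Z(a)$:

$$\sum_k\frac{\mathbb ET^k}{k!}t^k=(1-t)^{-L}\sum_\mu t^{|\mu|}D_\mu\frac{Z(a^\mu)}{Z(a)}.$$

The hook-content formula gives $\Delta(a^\mu)/\Delta(a)=(m)_\mu/H_\mu$, and clearly $\prod_i\Gamma(a_i^\mu)/\Gamma(a_i)=(N-1)_\mu$. For BH there is the further factor $\prod_{i<j}(a_i+a_j)/(a_i^\mu+a_j^\mu)$. In it, for each $i\le\ell$,

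$$\prod_{j=\ell+1}^m\frac{2N-i-j}{2N-i-j+\mu_i}=\frac{(2n-m+1-i)_{\mu_i}}{(2n+1-i-\ell)_{\mu_i}}.$$

Hence $Z(a^\mu)/Z(a)=W_\mu$, and $\mathbb ET^k=k!\,b_k$.

Now apply Lemma 3 with $\Phi(z)=\mathbb Ee^{-zS}$ and $a=d$. Since $T=\theta\ln\theta-\theta S$, we get $c_k=\Gamma(d)b_k$. So (5) holds as a formal power series.

For fixed $m,n$ we have $|T|\le C(1+\theta^{3/2})$, so $|b_k|\le C^k\sqrt{k!}$. The $k$-th term of (5) is therefore $O(C^k/\sqrt{k!})$ on compact sets. Both sides are entire and have the same Taylor series. ∎

**The first three BH cumulants.** Put $f_c=2d+2nc+c^2$. Then $W_{(1)}=d$ and

$$W_{(2)},\,W_{(1,1)}=\frac{f_0f_{\pm1}(2n\pm1)}{16n},\qquad W_{(3)},\,W_{(1,1,1)}=\frac{f_0f_{\pm1}f_{\pm2}(2n\pm3)}{96n},\qquad W_{(2,1)}=\frac{f_{-1}f_0f_1}{24}.$$

These six terms reproduce the main results of [2], [1] and [3]:

$$\kappa_1=\psi_0(d+1)-\psi_0(N),\qquad\kappa_2=-\psi_1(d+1)+\frac{4n^2+2d+1}{4n(d+1)}\psi_1(N),$$

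$$\kappa_3=\psi_2(d+1)-\frac{4n^2+8d+7}{4(d+1)(d+2)}\psi_2(N)+\frac{((2d+1)^2-4n^2)(4d-12n^2+7)}{4n(4n^2-1)(d+1)^2(d+2)}\psi_1(N).$$

We have $mn/2\le d\le\min(mn,n^2/2)$, $\psi_1(N)=n^{-1}+O(n^{-3})$ and $\psi_2(N)=-n^{-2}+O(n^{-4})$. Therefore, uniformly in $n\ge m$,

$$n^2\kappa_2=\tfrac12+O(m^{-2}),\qquad -d\,n^2\kappa_3=1-d/n^2+O(m^{-2}).\tag{9}$$

## 4. Proof of Theorem 3

The idea is that the product of gamma functions in (3) is nearly deterministic when $u$ is of order $n$, while $S$ fluctuates on the scale $1/n$. Integration by parts then controls the high frequencies and gives the sharp rate.

Throughout, the ensemble is BH, $m$ is large, and constants are independent of $m$ and $n$. Set

$$\varepsilon=\sqrt{m/n},\qquad w_i=m\lambda_i=1+\varepsilon y_i\in(0,m],\qquad\langle f\rangle=\frac1m\sum_if(y_i).$$

Thus $\langle w\rangle=1$ and $\langle y\rangle=0$. With $\phi(y)=\varepsilon^{-2}(w\ln w-w+1)$, define

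$$Y=n(\mathbb ES-S)=m\big(\langle\phi\rangle-\mathbb E\langle\phi\rangle\big).$$

By (9),

$$v:=\operatorname{Var}Y=\tfrac12+O(m^{-2}),\qquad m\,\mathbb EY^3\ge\tfrac12-O(m^{-2}).\tag{10}$$

It suffices to estimate the Kolmogorov distance $d_K$ between $Y$ and a centered Gaussian of variance $v$.

### 4.1 Concentration and integration by parts

For a symmetric $C^1$ function $F(y)$, put $|\nabla F|^2=\min_c\sum_iw_i|\partial_{y_i}F-c|^2$.

**Lemma 4.** *For bounded $F$ and $p\ge2$, we have $\|F-\mathbb EF\|_p\le C\sqrt{p/m}\,\big\||\nabla F|\big\|_p$.*

*Proof.* On the convex cone $r_1>\dots>r_m>0$, the ordered variables $r_i=\sqrt{x_i}$ have density proportional to $e^{-H}$, where

$$H=|r|^2-2(n-m)\sum_i\ln r_i+\sum_{i<j}\ln\big((r_i-r_j)^{-2}+(r_i+r_j)^{-2}\big).$$

A sum of log-convex functions is log-convex, so $\operatorname{Hess}H\ge2I$. Any such measure satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le\mathbb E\sum_i(\partial_{r_i}F)^2$ [15].

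For real functions of $\lambda$, the chain rule gives $\sum_i(\partial_{r_i}F)^2=4n\theta^{-1}|\nabla F|^2$. Since $\theta$ is independent of $\lambda$ and $\mathbb E\theta^{-1}=1/(d-1)$, we obtain $\operatorname{Ent}(F^2)\le\frac{16}m\mathbb E|\nabla F|^2$.

By [16], a logarithmic Sobolev inequality with constant $K$ implies $\|F-\mathbb EF\|_p\le C\sqrt{Kp}\,\||\nabla F|\|_p$. For complex $F$, treat the real and imaginary parts separately. ∎

Let $\mathcal D_i=w_i\partial_{y_i}$ and

$$Q(w,w')=w+w'-\frac{(w-w')^2}{2(w+w')}\in[0,w+w'].$$

For a polynomial $f$, write $f_i=f(y_i)$ and $V_f=\sum_i(f_i-\langle wf\rangle)\mathcal D_i$.

**Lemma 5.** *If $G(y)$ is $C^1$, and $G$ and all $\mathcal D_iG$ are bounded, then $\mathbb E[V_fG]=\mathbb E[\delta_fG]$, where*

$$\delta_f=\frac{md}n\langle yf\rangle-\frac12\sum_{i,j}\frac{f_i-f_j}{y_i-y_j}Q(w_i,w_j)+\langle w^2f'\rangle.$$

*For $i=j$ the quotient means $f'(y_i)$.*

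*Proof.* Regard $y$ as a function of $x$, and let $U=\sum_if_ix_i\partial_{x_i}$. On functions of $\lambda$ we have $V_f=\varepsilon U$. Let $\rho$ be the density of $x$. Since $x_i\rho\to0$ as $x_i\to0$, integration by parts produces no boundary terms. Direct differentiation gives

$$\frac{\operatorname{div}(\rho U)}\rho=\sum_i\Big[x_i\partial_{x_i}f_i+\Big(\frac dm-x_i\Big)f_i\Big]+\sum_{i<j}(f_i-f_j)\Big[\frac{x_i+x_j}{x_i-x_j}-\frac{x_i-x_j}{2(x_i+x_j)}\Big].$$

Multiply by $-\varepsilon$ and use $\varepsilon x_i\partial_{x_i}y_i=w_i(1-w_i/m)$. Averaging over $\theta$ replaces $d/m-x_i$ by $-\varepsilon y_i\,d/m$. The result is $\delta_f$. ∎

Take $G=1$ and $f=y^{2k-1}$. Since $f'\ge0$, $d/n\ge m/2$ and $w\le1+|y|$, we get $\mathbb E\langle y^{2k}\rangle\le C_k\mathbb E\langle1+|y|^{2k-1}\rangle$. Young's inequality then gives

$$\mathbb E\langle|y|^p\rangle\le C_p\quad\text{for every }p\ge 1.\tag{11}$$

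### 4.2 A class of statistics

Consider a smooth function $f(y_1,\dots,y_k)$ on $\{0<w_j\le m\}$, which may depend on $m$, $n$ and other parameters. Call it *tame* if, for every multi-index $\beta$ and every $j$,

$$|\mathcal D^\beta f|+\sqrt{w_j}\,|\partial_{y_j}\mathcal D^\beta f|\le C_\beta(1+|y|)^{C_\beta},$$

with constants independent of all parameters. Tame functions are closed under sums, products and the operators $\mathcal D_j$. We need three examples.

- The functions $y$ and $w$ are tame, since $\mathcal Dy=w$ and $\mathcal Dw=\varepsilon w$.
- $Q$ is tame. Indeed $\mathcal D=\varepsilon w\partial_w$ preserves the class of functions that are homogeneous of degree one and smooth on $[0,\infty)^2\setminus\{0\}$, and such functions have bounded gradient.
- $\phi$ is tame, because $0\le\phi\le y^2$, $\sqrt w\,|\ln w|\le|w-1|$, and $\mathcal D^j\phi=\varepsilon^{j-2}(w\ln w+(j-1)w)$ for $j\ge1$.

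A *tame average* is $F=m^{-k}\sum_{i_1,\dots,i_k}f(y_{i_1},\dots,y_{i_k})$ with $f$ tame and $k$ fixed. By (11), $F$ and $\sqrt m\,|\nabla F|$ are bounded in every $L^p$.

Let $\mathsf D=V_y/m$, where $V_y$ is the field $V_f$ for the identity polynomial. Then $m\mathsf DF$ is again a tame average, with kernel $\sum_{j\le k}(y_j-w_{k+1}y_{k+1})\mathcal D_jf$. With Lemma 4, this shows that every tame average satisfies

$$\|F-\mathbb EF\|_p\le C_p/m,\qquad\|\mathsf D^lF\|_p\le C_{p,l}\,m^{-l}.\tag{12}$$

By Lemma 5, $\mathbb E[\mathsf DG]=\mathbb E[\delta G]$ with $\delta=\delta_y/m$. The variable $\delta/m$ is a tame average of mean zero. So (12) gives

$$\|\mathsf D^l\delta\|_p\le C_{p,l}\qquad(l\ge0).\tag{13}$$

**Lemma 6.** *Let $G$ be a smooth function of a tame average. For $j\ge1$ and real $\xi\ne0$,*

$$|\mathbb E[e^{i\xi Y}G]|\le C_j|\xi|^{-j}\sum_{l=0}^j\|\mathsf D^lG\|_2+Cm^{-2}\|G\|_2.$$

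*Proof.* We first show that the tame average $A=\mathsf DY$ is bounded below with high probability. With $e_{ik}=(\ln w_i-\ln w_k)/\varepsilon$,

$$A=\frac1{2m^2}\sum_{i,k}w_iw_k(y_i-y_k)e_{ik},\qquad\frac{|\nabla Y|^2}m=\frac1{2m^2}\sum_{i,k}w_iw_ke_{ik}^2.$$

The logarithmic mean dominates the geometric mean, so $(y_i-y_k)e_{ik}\ge\sqrt{w_iw_k}\,e_{ik}^2$. Lemma 4 and the Cauchy–Schwarz inequality give

$$v^2\le C\Big(\mathbb E\frac{|\nabla Y|^2}m\Big)^2\le C\,\mathbb EA\cdot\mathbb E\Big[\frac1{m^2}\sum_{i,k}\sqrt{w_iw_k}\,e_{ik}^2\Big]\le C\,\mathbb EA.$$

The last step uses $w^{1/4}|\ln w|\le C|w-1|$ and (11). Thus $\mathbb EA\ge4c_0$ for an absolute $c_0>0$. By (12), $\mathbb P(A<2c_0)\le Cm^{-4}$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes below $c_0$ and equals $1$ above $2c_0$. Replacing $G$ by $G_0=\chi(A)G$ costs at most $Cm^{-2}\|G\|_2$. Since $\mathsf De^{i\xi Y}=i\xi Ae^{i\xi Y}$, integrating by parts $j$ times gives

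$$\mathbb E[e^{i\xi Y}G_0]=(i\xi)^{-j}\,\mathbb E[e^{i\xi Y}G_j],\qquad G_{l+1}=(\delta-\mathsf D)(G_l/A).$$

Each term of $G_j$ is a product of one factor $\mathsf D^lG$ with $l\le j$, a bounded function of $A$, and factors $\mathsf D^rA$ and $\mathsf D^r\delta$. Apply (12), (13) and Hölder's inequality. ∎

### 4.3 Using the exponential identity

Let $\Lambda_a(z)=\ln\Gamma(a+z)-\ln\Gamma(a)-z\psi_0(a)$. For $\operatorname{Re}s\ge-\frac12$ define

$$R(s)=\sum_j\Lambda_N(ns\lambda_j)-\Lambda_{d+1}(ns),\qquad K(s)=\mathbb ER(s).$$

Identity (3) with $u=ns$, together with the formula for $\kappa_1$, says that

$$\mathbb E\,e^{sY-R(s)}=1.\tag{14}$$

Equivalently,

$$\mathbb Ee^{sY}=e^{K(s)}+\mathbb E[e^{sY}G_s],\qquad G_s=1-e^{K(s)-R(s)}.\tag{15}$$

We use two standard estimates for $\operatorname{Re}z\ge1$: $\psi_2(z)=-z^{-2}+O(|z|^{-3})$, and $|\psi_j(z)|\le C_j|z|^{-j}$ for $j\ge1$. In particular,

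$$|\psi_j(N+z)|\le C_j(n+|z|)^{-j}\qquad(\operatorname{Re}z\ge-n/2,\ j\ge1).\tag{16}$$

**Lemma 7.** *For $\operatorname{Re}s\ge-\frac12$ and $|s|\le m^{1/5}$,*

$$K(s)=vs^2/2+O(|s|^3/m),\qquad\|\mathsf D^lG_s\|_2\le C_l|s|^2/m\quad(l\ge0).$$

*Moreover, $\mathbb Ee^{R(s)}\le C$ for $s\in[-\frac12,\frac12]$.*

*Proof. The mean of $R$.* We have $R(0)=R'(0)=0$. Differentiating (14) twice gives $K''(0)=v$. With $u=ns$ and $h(\lambda)=\lambda^3\psi_2(N+u\lambda)$,

$$K'''(s)=n^3\Big(\mathbb E\sum_jh(\lambda_j)-\psi_2(d+1+u)\Big).$$

By (16), $|h''(\lambda)|\le C\lambda/n^2$. Expand about $1/m$. The linear terms cancel and $(\lambda_j-1/m)^2=y_j^2/(mn)$, so

$$\Big|\sum_jh(\lambda_j)-mh(1/m)\Big|\le\frac C{mn^3}\langle(1+w)y^2\rangle.$$

Also,

$$mh(1/m)-\psi_2(d+1+u)=(d+1+u)^{-2}-(mN+u)^{-2}+O(m^{-2}n^{-3}).$$

The numbers $d+1+u$ and $mN+u$ have real parts at least $d/2$ and differ by at most $m^2$. So this expression is $O(m^{-1}n^{-3})$. By (11), $|K'''|\le C/m$, which proves the first claim.

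*The fluctuation of $R$.* Since $\langle y\rangle=0$, we have $R(s)-K(s)=s^2(F-\mathbb EF)$, where $F=\langle g\rangle$ and

$$g(0)=g'(0)=0,\qquad g''(y)=n\,\psi_1(N+nsw/m).$$

By (16), $|w^jg^{(j+2)}|\le C_j$ for all $j\ge0$. Hence $|g'|\le C|y|$, and $g$ is tame uniformly in $s$.

We also need an exponential moment. Let $M=(1+\langle y^2\rangle)^{1/2}$. Because $w_i\le m$, we have $|\nabla M|\le1$ and $|\nabla F|\le CM$. Two applications of Lemma 4 give $\|M\|_p\le C\sqrt p$ and then $\|F-\mathbb EF\|_p\le Cp/\sqrt m$, for all $p\ge2$. Consequently

$$\mathbb E\exp\big(c\sqrt m\,|F-\mathbb EF|\big)\le2.$$

Since $|s|^2\le m^{2/5}$, it follows that $\|e^{|R(s)-K(s)|}\|_4\le C$. This proves the last claim. The bounds on $\mathsf D^lG_s$ follow from $|1-e^z|\le|z|e^{|z|}$, the chain rule, (12) and Hölder's inequality. ∎

### 4.4 The upper bound

For $|\xi|\le m^{1/5}$, combine (15), Lemma 7 and Lemma 6 with $j=3$:

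$$\big|\mathbb Ee^{i\xi Y}-e^{-v\xi^2/2}\big|\le\frac Cm|\xi|^3e^{-v\xi^2/2}+\frac{C\xi^2}m\big(\min(1,|\xi|^{-3})+m^{-2}\big).$$

For $m^{1/5}\le|\xi|\le m$, Lemma 6 with $G=1$ and $j=10$ shows that the left side is at most $Cm^{-2}$. Esseen's smoothing inequality gives

$$d_K\le C\int_{-m}^m\big|\mathbb Ee^{i\xi Y}-e^{-v\xi^2/2}\big|\frac{d\xi}{|\xi|}+\frac Cm\le\frac{C'}m.$$

### 4.5 The lower bound

Let $|s|\le\frac18$ and $s_0=4\operatorname{Re}s$. The Cauchy–Schwarz inequality and (14) give $\mathbb E|e^{sY}|^2\le(\mathbb Ee^{R(s_0)})^{1/2}\le C$. By (15) and Lemma 7, the holomorphic functions

$$\Omega_{m,n}(s)=m\big(\mathbb Ee^{sY}-e^{vs^2/2}\big)$$

are therefore uniformly bounded on $|s|\le\frac18$.

Suppose that $m\,d_K\to0$ along a sequence with $m\to\infty$. For $\eta\in C_c^\infty(-\frac18,\frac18)$ with Fourier transform $\hat\eta$, integration by parts gives

$$\Big|\int\Omega_{m,n}(i\xi)\,\eta(\xi)\,d\xi\Big|\le m\,d_K\,\|\hat\eta'\|_{L^1}\to0.$$

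So every locally uniform limit of $\Omega_{m,n}$ vanishes on a segment, and hence identically. By Montel's theorem, $\Omega_{m,n}'''(0)=m\,\mathbb EY^3\to0$. This contradicts (10), and Theorem 3 follows. ∎

## 5. Fermionic Gaussian states

Here the entropy is $S=\sum_{j=1}^m\sigma(y_j)$, where $y\in(0,1)^m$ and $\sigma(y)=-y\ln y-(1-y)\ln(1-y)$. There are two standard ensembles for a subsystem of $m$ modes [10].

- **Fixed particle number.** There are $p$ particles in $p+q$ modes, with $m\le\min(p,q)$. The density is proportional to $\Delta(y)^2\prod y_j^{p-m}(1-y_j)^{q-m}$. Write $M_{m,p,q}(u)=\mathbb Ee^{-uS}$.
- **No particle number constraint.** There are $\nu\ge2m$ modes. With $x_j=2y_j-1$, the density is proportional to $\prod_{i<j}(x_i^2-x_j^2)^2\prod(1-x_j^2)^{\nu-2m}$. Write $\widetilde M_{m,\nu}(u)=\mathbb Ee^{-uS}$.

**Theorem 4.** *Let $a_i^\mu=p+1+\mu_i-i$. As power series in $u$,*

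$$M_{m,p,q}(u)=\prod_{i=1}^m\frac{\Gamma(q+u)\,\Gamma(p+q+1-i)}{\Gamma(q)\,\Gamma(p+q+1-i+u)}\;\sum_\mu\frac{(m)_\mu(p)_\mu\,u^{|\mu|}}{H_\mu\,(p+q+u)_\mu}\,\widehat D_\mu(u),$$

*where*

$$\widehat D_\mu(u)=\det\left[[z^{\mu_i-i+j}]\frac{\Gamma(a_i^\mu+z)\,\Gamma(q+u-z)}{\Gamma(a_i^\mu)\,\Gamma(q+u)}\right]_{i,j=1}^\ell.$$

*Moreover,*

$$\ln\widetilde M_{m,\nu}(u)=\sum_{k=1}^{2m-1}(-1)^{k-1}\ln M_{k,\nu-1,\nu}(u).$$

Thus every cumulant in both ensembles is an explicit finite expression in polygamma values.

*Proof. Fixed particle number.* Take $t=u$ in $k_a$, and set

$$\tilde k_a(y)=e^yk_a(y),\qquad g_b(y)=\Big(1+\frac{uy}b\Big)\tilde k_b(y)=\frac{y^{b-1+uy}}{\Gamma(b+uy)}.$$

Lemma 1 and Laplace transforms give $k_a*(yk_b)=\frac b{a+b}\,yk_{a+b}$. Hence $\tilde k_a*g_b=g_{a+b}$. Evaluate this at $1$ and apply Andréief's formula:

$$\frac1{m!}\int_{(0,1)^m}\det[\tilde k_{a_i^\mu}(y_l)]\det[g_{q+1-j}(1-y_l)]\,dy=\det\Big[\frac1{\Gamma(a_i^\mu+q+1-j+u)}\Big]=\frac{\pm\Delta(a^\mu)}{\prod_i\Gamma(a_i^\mu+q+u)}.\tag{17}$$

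The sign depends only on $m$. The last step holds because $\Gamma(z)/\Gamma(z+1-j)$ is a monic polynomial of degree $j-1$.

Let $\Phi(z)=\Gamma(q+u-z)/\Gamma(q)$. Apply the row operations of (7) to $\det[g_{q+1-j}(1-y_l)]$. They show that $e^{-uS}$ times the density equals

$$\det\big[\Phi(uy_l)\,y_l^{p-i+uy_l}\big]\,\det[g_{q+1-j}(1-y_l)],$$

up to a constant independent of $u$. By (8) and Cauchy–Binet, the first determinant is

$$\Phi(0)^m\sum_\mu u^{|\mu|}\widehat D_\mu(u)\prod_i\Gamma(a_i^\mu)\,\det[\tilde k_{a_i^\mu}(y_l)].$$

Integrate using (17) and divide by the value at $u=0$. The hook-content formula gives the first assertion.

*No constraint.* We use the classical parity factorization of Hankel determinants. Put $\omega_\beta(x)=(1-x^2)^\beta e^{-u\sigma((1+x)/2)}$ and

$$E_r[\omega]=\det\Big[\int_{-1}^1x^{2i+2j}\omega\,dx\Big]_{0\le i,j<r},\qquad I_k=\det\Big[\int_{-1}^1x^{i+j}(1-x)\,\omega_{\nu-1-k}\,dx\Big]_{0\le i,j<k}.$$

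By Andréief's formula, $M_{k,\nu-1,\nu}$ is proportional to $I_k$, and $\widetilde M_{m,\nu}$ is proportional to $E_m[\omega_{\nu-2m}]$.

In $I_{2r}$, use the column basis $x^{2j},\ x^{2j}(1+x)$ for $0\le j<r$. In $I_{2r+1}$, use $1$ together with $x^{2j-1},\ x^{2j-1}(1+x)$ for $1\le j\le r$. Since $\omega_\beta$ is even, sorting the rows by parity makes each matrix block triangular. Therefore

$$I_{2r}=\pm E_r[\omega_{\nu-2r}]\,E_r[x^2\omega_{\nu-2r-1}],\qquad I_{2r+1}=\pm E_{r+1}[\omega_{\nu-2r-2}]\,E_r[x^2\omega_{\nu-2r-1}].$$

The product $\prod_{r=0}^{m-1}I_{2r+1}/I_{2r}$ telescopes to $\pm E_m[\omega_{\nu-2m}]$. Normalizing at $u=0$ gives the second assertion. ∎
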